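# Casson invariants for simple Lie groups: recursion, residues, and Toda masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blau and Thompson conjectured that the generalized Casson invariant of a 3-manifold with $b_1=1$ is, for any gauge group $G$, a polynomial of a prescribed shape in the coefficients of the Alexander polynomial. We prove this for the count of flat connections with generic holonomy around a curve, for every compact simply connected simple $G$. We also determine the leading part of the polynomial. When twisted sectors are included, it is the $\ell$-th derivative at $s=0$ of $\det\nabla(s\mathsf M)$. Here $\ell$ is the rank, $\nabla$ is the Conway polynomial, and $\mathsf M$ is the mass matrix of the dual affine Toda system. The proof recognizes a limit of the solution of the Harder–Narasimhan recursion as a sum of residues from which exactly one term is missing.

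## 1. Introduction

A generalized Casson invariant is a signed count of flat $G$-connections on a 3-manifold. Reducible connections obstruct such a count. One can avoid them by removing a curve and prescribing a generic holonomy around it. For $SU(n)$ this approach goes back to Frohman [F] and Boden [B].

This paper computes the resulting numbers for an arbitrary simple group. Throughout, $G$ is compact, simply connected and simple of rank $\ell$, and $Y$ is a closed connected oriented 3-manifold with $b_1(Y)=1$. Write its symmetrized Alexander polynomial as
$$\Delta_Y(x)=\nabla_Y(x-2+x^{-1}),\qquad \nabla_Y(y)=c_0+c_1y+c_2y^2+\cdots,\qquad c_0=|\mathrm{Tors}\,H_1(Y)|.$$
If $Y$ is the zero-surgery on a knot in a homology sphere, then $\nabla_Y(z^2)$ is the Conway polynomial of the knot. We give $c_k$ *degree* $1$ and *weight* $k$.

### 1.1 The prediction

Rozansky and Witten [RW] proposed that the generalized Casson invariant is computed by a sigma model. Its target is the Coulomb branch $X$ of the gauge theory, a hyperkähler space of complex dimension $2\ell$. Habegger and Thompson [HT] evaluated the sigma model for $b_1=1$ as
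$$\int_X\widehat A(X)\prod_{j=1}^{\ell}\Delta_Y(e^{x_j}),\tag{1.1}$$
where $\pm x_j$ are the Chern roots of $X$. Blau and Thompson [BT, §3.1] stated the resulting formula for the gauge-theoretic invariant as a conjecture.

The expression (1.1) is homogeneous of degree $\ell$ in the $c_k$ and has weight at most $\ell$. Its coefficients in weight $\ell$ are curvature integrals on $X$, which the conjecture leaves undetermined. This raises two problems.

**Problem (I).** Show that the count of flat $G$-connections is a universal polynomial of this shape.

**Problem (II).** Find its part of weight $\ell$.

### 1.2 Main results

Fix a generic element $t$ of a maximal torus and a curve $\gamma\subset Y$ meeting a non-separating surface once. In §3 we define two intersection numbers on moduli orbifolds of flat connections on a surface.

- The number $\lambda_{G,t}(Y)$ counts flat connections on $Y\setminus\gamma$ with holonomy $t$ around $\gamma$.
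- The number $\Lambda_{G,t}(Y)$ is the same count on the inertia orbifold. It includes the twisted sectors, and corresponds to flat connections on $(Y\setminus\gamma)\times S^1$.

For $SU(n)$ one has $\Lambda=n\lambda$. For other groups there are non-central sectors.

**Theorem 1.1.** *Both $\lambda_{G,t}(Y)$ and $\Lambda_{G,t}(Y)$ are given by polynomials in $\mathbb Q[c_0,\dots,c_\ell]$ that depend only on $G$ and $t$. These polynomials are homogeneous of degree $\ell$ and have weight at most $\ell$. Their parts of weight $\ell$ do not depend on $t$.*

In particular, the two numbers are independent of $\gamma$ and of all other choices. Every coefficient is given by a finite formula (Proposition 5.3).

Let $\alpha_0,\dots,\alpha_\ell$ be the lowest root and the simple roots, and let $\sum a_i\alpha_i=0$ with $a_0=1$. Define an endomorphism of the Cartan subalgebra by
$$\mathsf M(\zeta)=\sum_{i=0}^{\ell}a_i\,\langle\alpha_i,\zeta\rangle\,\alpha_i^\vee .\tag{1.2}$$
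It is the mass matrix of the affine Toda system built from the coroots $\alpha_0^\vee,\dots,\alpha_\ell^\vee$.

**Theorem 1.2.** *For every $G$ and every generic $t$,*
$$\Lambda_{G,t}(Y)=\frac{d^\ell}{ds^\ell}\Big|_{s=0}\det\nabla_Y(s\,\mathsf M)\;+\;(\text{terms of weight less than }\ell).$$

Thus every monomial of degree $\ell$ and weight $\ell$ occurs with a positive integer coefficient. For $E_8$, the eigenvalues of $\mathsf M$ are proportional to the squares of Zamolodchikov's eight masses [Zam]. The theorem also determines the leading part of $\lambda_{G,t}$, as explained in §4.1.

**Remark 1.3.** We do not prove the literal equality with (1.1), which fails in lower weight for this definition of the invariant. For $SU(2)$ we get $\lambda=2c_1$, whereas (1.1) gives Lescop's invariant $c_1-c_0/12$. We have no product formula for the terms of lower weight. We also make no claim about curvature integrals, although comparison with (1.1) predicts their values.

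### 1.3 Earlier work and the idea of the proof

For fibred knots and $SU(n)$, Frohman [F] expressed the count as a Lefschetz number and computed it by the Atiyah–Bott recursion. Boden [B] treated generic holonomy. Boden and Nicas [BN] used Zagier's solution of the recursion to obtain universal polynomials in the Conway coefficients, and singled out their part of top weight. For $SU(2)$ and manifolds that need not fibre, see Donaldson [D]. We know of no earlier computation for $b_1=1$ outside type A.

Our proof of Theorem 1.1 for mapping tori follows the strategy of [F, BN], with the inversion method of Laumon and Rapoport [LR]. A general $Y$ is then reached as a limit of large Dehn twists.

The main new step is Theorem 1.2. The leading part of $\Lambda$ is an alternating sum over the $2^{\ell+1}-1$ proper subdiagrams of the affine Dynkin diagram. We identify its terms with the residues at all but one of the common zeros of $\ell+1$ quadrics. The remaining zero contributes the Toda masses.

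Subdiagrams index the Laurent solutions of the Toda equations in the same way [AvM]. Physics gives a reason to expect the answer: the dual Toda system governs the Seiberg–Witten geometry of $G$ [MW], and this geometry controls Donaldson theory on $Y\times S^1$ [MM]. None of these three papers is used in the proofs.

## 2. Some notation

- Cohomology has rational coefficients, and $\operatorname{str}$ is the alternating trace.
- $H$ is a compact connected semisimple group of rank $\ell$, with universal cover $\widetilde H$, maximal torus $T$ and $\mathfrak t=\operatorname{Lie}T$. The kernel of $\exp:\mathfrak t\to\widetilde H$ is the coroot lattice $Q^\vee$.
- The simple roots are $\alpha_i$ and the fundamental weights are $\varpi_i$, for $i\in I$.
- For $K\subset I$, the subsystem generated by $K$ has positive roots $R_K^+$, with number $N_K$ and sum $2\rho_K$. Its Weyl group is $W_K$, its coroot lattice is $Q_K^\vee$, and $\widehat W_K=W_K\ltimes Q_K^\vee$. The subscript is dropped when $K=I$.
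- $e_1^K,\dots,e_\ell^K$ are the exponents of $K$, padded with $\ell-|K|$ zeros. Thus $\sum_je^K_j=N_K$ and $\prod_j(e_j^K+1)=|W_K|$.
- For $i\notin K$, put $n_i^K=2-\langle2\rho_K,\alpha_i^\vee\rangle\ge2$. Then $2\rho-2\rho_K=\sum_{i\notin K}n_i^K\varpi_i$.
- For a partition $\pi=(\pi_1\ge\dots\ge\pi_\ell\ge0)$, put $c_\pi=\prod_{j=1}^\ell c_{\pi_j}$. With $m_\pi$ the monomial symmetric polynomial, $\prod_{j=1}^\ell\nabla(y_j)=\sum_\pi c_\pi m_\pi(y)$.

## 3. Counting flat connections

### 3.1 Presentations of 3-manifolds

Let $\Sigma$ be a closed oriented surface of genus $g$ with a disc $D$. Choose free generators $\mathsf a_i,\mathsf b_i$ of $\pi_1(\Sigma\setminus D)$ with boundary word $\prod[\mathsf a_i,\mathsf b_i]$.

For $0\le k<g$, attach 2-handles to $\Sigma\times[0,1]$ along $\mathsf a_1,\dots,\mathsf a_k$, and double the result along its boundary of genus $g-k$. This gives a cobordism $V_k$ from $\Sigma$ to $\Sigma$. Gluing its ends by an orientation-preserving diffeomorphism $\phi$ that fixes $D$ produces a closed manifold. The centre of $D$ traces out a curve $\gamma$. We call $(\phi,k)$ a *presentation*. The case $k=0$ is a mapping torus.

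Suppose that $\gamma\subset Y$ meets a connected oriented surface transversely in one point. Then $(Y,\gamma)$ has a presentation. Indeed, stabilize the surface to positive genus and cut along it. Take a handle decomposition with only 1-handles and 2-handles, disjoint from $\gamma$, and let $\Sigma$ be the middle level. For the zero-surgery on a knot we take $\gamma$ to be the dual knot, whose meridian is the longitude of the original knot.

Let $\tau$ be the product of Dehn twists with $\mathsf b_i\mapsto\mathsf b_i\mathsf a_i$ for $i\le k$. Define $\nabla_\phi$ by
$$\det\big(1-x\phi_*\mid H_1(\Sigma)\big)=x^g\,\nabla_\phi(x-2+x^{-1}).$$

**Lemma 3.1.** *The polynomial $\nabla_{\phi\tau^n}$ has degree at most $k$ in $n$. The coefficient of $n^k$ is $\epsilon\nabla_Y$ for a sign $\epsilon=\epsilon(\phi,k)$.*

*Proof.* Let $v$ run through the classes $\mathsf a_j,\mathsf b_j$ with $j>k$, and let $i\le k$. The group $H_1(V_k;\mathbb Z)$ is the quotient of $H_1(\Sigma;\mathbb Z)^{\oplus2}$ by the elements $(v,-v)$, $(\mathsf a_i,0)$ and $(0,\mathsf a_i)$. By Mayer–Vietoris, the Alexander module of $Y$ is presented by the square matrix with columns
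$$v-x\phi_*v,\qquad \mathsf a_i,\qquad x\phi_*\mathsf a_i.$$
The matrix $1-x\phi_*\tau_*^n$ has columns
$$v-x\phi_*v,\qquad \mathsf a_i-x\phi_*\mathsf a_i,\qquad \mathsf b_i-x\phi_*\mathsf b_i-nx\phi_*\mathsf a_i .$$
Its determinant has degree at most $k$ in $n$. Up to sign, the coefficient of $n^k$ is the determinant of the first matrix. ∎

### 3.2 Moduli spaces and tautological classes

An element of the maximal torus of $\widetilde H$ is *generic* if it is regular and lies in no subtorus whose Lie algebra is spanned by fewer than $\ell$ coroots. We call $\xi\in\mathfrak t$ generic if $\exp\xi$ is.

Commutators of elements of $H$ lift canonically to $\widetilde H$. For generic $\xi$, set
$$Z_H(\xi)=\Big\{(A_i,B_i)\in H^{2g}:\ \prod_i[A_i,B_i]=\exp\xi\ \text{ in }\widetilde H\Big\},\qquad \mathcal M_H(\xi)=Z_H(\xi)/T .$$

The stabilizer in $H$ of a point of $Z=Z_H(\xi)$ centralizes $\exp\xi$, so it lies in $T$. If it contained a circle, then $\exp\xi$ would lie in the derived group of a proper Levi subgroup, contrary to genericity. So stabilizers are finite, and $\exp\xi$ is a regular value of the commutator map. Hence $Z$ is a closed orientable manifold and $\mathcal M=\mathcal M_H(\xi)$ is a closed orientable orbifold, with $H^*(\mathcal M)=H^*_T(Z)$. The diffeomorphism $\phi$ acts on $\mathcal M$ by precomposition, and we write $\phi_\#$ for the induced pullback.

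The universal flat bundle on $Z\times(\Sigma\setminus D)$ extends over $D$ by means of the path $\exp(s\xi)$, $0\le s\le1$. This gives a $T$-equivariant $H$-bundle $\mathcal E$ on $Z\times\Sigma$. For free generators $\kappa_1,\dots,\kappa_\ell$ of $H^*(BH)$, define the slant products
$$\psi_j(v)=\kappa_j(\mathcal E)/v\quad(v\in H_1(\Sigma)),\qquad f_j=\kappa_j(\mathcal E)/[\Sigma].$$
These classes and the image of $H^*(BT)$ are called *tautological*. The map $\phi_\#$ sends $\psi_j(v)$ to $\psi_j(\phi_*v)$ and fixes the others.

### 3.3 The invariants

Let $Z'\subset Z$ be the locus $A_1=\dots=A_k=1$. The remaining $g-k$ handles already make the commutator map a submersion. Therefore $(A_1,\dots,A_k):Z\to H^k$ is a submersion along $Z'$, and an orientation of $Z$ induces one on $H^k\times Z'$.

Flat connections on the complement of $\gamma$ in $V_k$ form the correspondence
$$\mathcal C=(H^k\times Z')/T,\qquad p_1,p_2:\mathcal C\to\mathcal M .$$
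Here $p_1$ is the projection to $Z'$, and $p_2$ additionally replaces $B_i$ by $B_iC_i$, where $C_1,\dots,C_k$ are the coordinates on $H^k$. Note that $\dim\mathcal C=\dim\mathcal M$. Let $p_{1!}$ be the Gysin map defined by orbifold integration.

**Definition 3.2.** Set $\lambda_{H,\xi}=\epsilon^\ell\operatorname{str}\big(\phi_\#\,p_{1!}\,p_2^*\mid H^*(\mathcal M_H(\xi))\big)$. For $H=G$ and $t=\exp\xi$, this is $\lambda_{G,t}(Y)$.

Up to sign, this is the intersection number of $\mathcal C$ with the graph of $\phi$. By van Kampen's theorem, an intersection point gives a homomorphism $\pi_1(Y\setminus\gamma)\to H$ sending the meridian of $\gamma$ to the image of $\exp\xi$. If there is no such homomorphism, then $\lambda_{H,\xi}=0$.

The inertia orbifold of $\mathcal M_G$ is $\bigsqcup_{s\in T}Z^s/T$. The fixed locus $Z^s$ consists of the tuples in the centralizer $G_s$ with commutator product $t$. The group $G_s$ is connected because $G$ is simply connected. By genericity, $Z^s$ is empty unless $G_s$ is semisimple. In that case it is the disjoint union of the spaces $Z_{G_s}(\xi)$ over the lifts of $t$ to the universal cover of $G_s$. Each lift is generic.

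**Definition 3.3.** Set
$$\Lambda_{G,t}(Y)=\sum_{\substack{s\in T\\ G_s\text{ semisimple}}}\ \ \sum_{\xi\in\exp^{-1}(t)/Q^\vee(G_s)}\lambda_{G_s,\xi}.$$

The elements $s$ in this sum are the Weyl conjugates of the $\ell+1$ vertices of the alcove. The centralizer $G_i$ of the $i$-th vertex has simple roots $\{\alpha_0,\dots,\alpha_\ell\}\setminus\{\alpha_i\}$. If $W(G_i)$ is its Weyl group, then the vertex has $|W|/|W(G_i)|$ conjugates in $T$.

Write $\sum a_i^\vee\alpha_i^\vee=0$ with $a_0^\vee=1$, so that $h^\vee=\sum a_i^\vee$ is the dual Coxeter number. Then $Q^\vee(G_i)$ has index $a_i^\vee$ in $Q^\vee$. We prove Theorem 1.1 for every $\lambda_{H,\xi}$. Denoting parts of weight $\ell$ by a superscript "top", we therefore have
$$\Lambda_G^{\rm top}=\sum_{i=0}^\ell a_i^\vee\,\frac{|W|}{|W(G_i)|}\,\lambda^{\rm top}_{G_i}.\tag{3.1}$$

## 4. Applications

### 4.1 The untwisted invariant

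The polynomial $\lambda^{\rm top}_H$ depends only on the root system of $H$. It is multiplicative under products of groups, by the Künneth formula for mapping tori. In (3.1), the terms with $a_i=1$ have $G_i=G$, and the other $G_i$ have smaller dimension. So Theorem 1.2 determines every $\lambda_G^{\rm top}$ by induction on $\dim G$.

**Example 4.1.** For $SU(2)$ we have $\mathsf M=4$ and $\lambda^{\rm top}=2c_1$. In rank two the results are as follows.

| $G$ | $\det(y-\mathsf M)$ | $\Lambda_G^{\rm top}$ | $\lambda_G^{\rm top}$ |
|---|---|---|---|
| $SU(3)$ | $y^2-6y+9$ | $18c_1^2+36c_0c_2$ | $6(c_1^2+2c_0c_2)$ |
| $Sp(2)$ | $y^2-8y+12$ | $24c_1^2+80c_0c_2$ | $8(c_1^2+5c_0c_2)$ |
| $G_2$ | $y^2-12y+24$ | $48c_1^2+192c_0c_2$ | $12(c_1^2+14c_0c_2)$ |

The first row agrees, up to normalization, with the known formula for fibred knots [F, BN]. The last column can also be computed directly from (5.5), which gives an independent check.

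### 4.2 Representations of knot groups

**Corollary 4.2.** *Suppose that a knot in a homology sphere has Conway polynomial $1+c_\ell z^{2\ell}+O(z^{2\ell+2})$ with $c_\ell\ne0$. Let $G$ have rank $\ell$. Then for generic $t$ the zero-surgery satisfies*
$$\Lambda_{G,t}=\ell!\,\operatorname{tr}(\mathsf M^\ell)\,c_\ell .$$
*Every element of $G$ is the image of the longitude under a representation of the knot group in $G$. For a generic element, this representation has finite centralizer.*

*Proof.* The longitude of the unknot is null-homotopic in its complement, so the unknot has $\Lambda_{G,t}=0$. Hence $c_0^\ell$ has coefficient zero in the universal polynomial. All other monomials of weight less than $\ell$ vanish for the given knot, and Theorem 1.2 gives the formula.

The operator $\mathsf M$ is positive definite, so $\Lambda_{G,t}\neq0$. Some sector therefore contains an intersection point. This proves the claim for generic $t$. The general case follows by conjugation and compactness. ∎

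**Corollary 4.3.** *For the connected sum of $r$ copies of a knot, $\Lambda_{G,t}=(2hc_1r)^\ell+O(r^{\ell-1})$, where $h$ is the Coxeter number and $c_1$ is the coefficient for the original knot.*

*Proof.* The $k$-th coefficient of $\nabla^r$ is $(c_1r)^k/k!+O(r^{k-1})$. To leading order we may thus replace $\nabla^r$ by $e^{c_1ry}$ and discard the terms of lower weight. Finally, $\operatorname{tr}\mathsf M=2\sum a_i=2h$. ∎

## 5. Proving polynomiality

### 5.1 Parabolic bundles

Assume for now that $H$ is simply connected. After conjugation, $\xi$ lies in the open fundamental alcove. Small changes of $\xi$ do not affect the action of $\phi$ on cohomology, because the spaces $Z_H(\xi)$ form an equivariant fibre bundle. We may therefore take $\xi$ rational and outside any given locally finite set of hyperplanes.

Let $(C,p)$ be a smooth pointed curve of genus $g$, and let $L_K$ be the complex Levi subgroup of type $K\subset I$. Each $\widehat W_K$-orbit in $\widehat W\xi$ contains an element $\eta=\beta+w\xi$, with $\beta\in Q^\vee$ and with $w\xi$ dominant for $K$. Let $\mathcal P_K(\eta)$ be the stack of $L_K$-bundles of degree $\beta\in Q^\vee/Q_K^\vee$ with a full flag at $p$, with parabolic weight $w\xi$. We choose $\xi$ so that none of these stacks has strictly semistable points.

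For $J\subset I$ and $\zeta\in\widehat W\xi$, put
$$d_J(\zeta)=\sum_{\alpha\in R^+\setminus R_J^+}\big(g-1+\lceil\langle\alpha,\zeta\rangle\rceil\big).$$
Let $\zeta_J$ be the projection of $\zeta$ to $\bigcap_{j\in J}\ker\alpha_j$ along the coroots of $J$. For $J\subset K$ we use two indicator functions:

- $\sigma_J^K(\zeta)=1$ exactly when $\langle\alpha_j,\zeta_J\rangle>0$ for all $j\in K\setminus J$;
- $\widehat\sigma_K(\zeta)=1$ exactly when $\langle\varpi_i,\zeta\rangle>0$ for all $i\notin K$.

The functions $d_J$ and $\sigma_J^K$ are $\widehat W_J$-invariant, and $\widehat\sigma_K$ is $\widehat W_K$-invariant.

The next theorem is the parabolic form of the theory of Atiyah and Bott [AB, §§2, 10]. For canonical reductions of parabolic bundles and the correspondence with flat connections see [TW], and for the stratified stacks see [HS].

**Theorem 5.1.**

1. *$H^*(\mathcal P_K(\eta))$ is the free graded-commutative $H^*(BT)$-algebra on the Künneth components of the characteristic classes of the universal bundle. These are a copy of $H_1(C)$ in degree $2e_j^K+1$ for each $j=1,\dots,\ell$, and one class of degree $2e_j^K$ for each $e_j^K>0$.*
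2. *The Harder–Narasimhan strata of $\mathcal P_K(\eta)$ are indexed by $J\subset K$ and orbits $\widehat W_J\zeta\subset\widehat W_K\eta$ with $\sigma_J^K(\zeta)=1$. The stratum is smooth of codimension $d_J(\zeta)-d_K(\zeta)$, and it maps to the semistable locus $\mathcal P_J^{ss}(\zeta)$ with acyclic fibres. Only finitely many strata have a given codimension, and the Gysin sequences split.*
3. *$\mathcal P_K^{ss}(\eta)$ is a gerbe, banded by a torus, over a smooth proper Deligne–Mumford stack. The coarse space of $\mathcal P_I^{ss}(\xi)$ is homeomorphic to $\mathcal M_H(\xi)$, and the generators in 1 restrict to the tautological classes.*

The codimension is the Riemann–Roch count in which the root $-\alpha$ contributes a line bundle of degree $\lfloor-\langle\alpha,\zeta\rangle\rfloor$. The splitting is the Atiyah–Bott lemma for the centre of $L_J$.

It follows that the tautological classes generate $H^*(\mathcal M_H(\xi))$. This remains true when $H$ is not simply connected. Indeed, $\mathcal M_H(\xi)$ is the quotient of $\mathcal M_{\widetilde H}(\xi)$ by the finite group $\pi_1(H)^{2g}$, and the tautological generators upstairs are pulled back from $\mathcal M_H(\xi)$. So the pullback is a $\phi$-equivariant isomorphism. The results of §5.2 and §5.3 thus hold for every $H$.

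### 5.2 Inverting the recursion

Let $(C,p)$ vary in a smooth family whose monodromy contains the mapping class of $\phi$. The stratifications exist in this family, with strata smooth over the base. By part 3 of Theorem 5.1, the cohomology groups of the strata form local systems. The Gysin sequences are then sequences of local systems.

On the generators in part 1, the monodromy acts by $\phi_*$ on each copy of $H_1(C)$ and trivially otherwise. In particular, it induces $\phi_\#$ on $H^*(\mathcal M)$.

Write $B_K$ and $P_K(\eta)$ for the series $\sum_i(-u)^i\operatorname{tr}(\phi\mid H^i)$ of $\mathcal P_K(\eta)$ and $\mathcal P_K^{ss}(\eta)$. Put $\theta_e=u^{2e+1}-2+u^{-2e-1}$. Parts 1 and 2 give
$$B_K=\frac{u^{g(2N_K+\ell)}\prod_{j=1}^\ell\nabla_\phi(\theta_{e_j^K})}{(1-u^2)^\ell\prod_{e^K_j>0}(1-u^{2e_j^K})},\tag{5.1}$$
$$u^{2d_K(\eta)}B_K=\sum_{J\subset K}\ \sum_{\zeta\in\widehat W_J\backslash\widehat W_K\eta}\sigma_J^K(\zeta)\,u^{2d_J(\zeta)}P_J(\zeta).\tag{5.2}$$

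Define integers and rational functions, both independent of $g$ and $\phi$, by
$$b_K(w)=\sum_{\alpha\in R^+\setminus R_K^+}\lfloor\langle\alpha,w\xi\rangle\rfloor-\sum_{i\notin K}n_i^K\lfloor\langle\varpi_i,w\xi\rangle\rfloor,$$
$$r_K(u)=\frac{(-1)^{\ell-|K|}\sum_{w\in W_K\backslash W}u^{2b_K(w)}}{(1-u^2)^\ell\ \prod_{i\notin K}(1-u^{2n_i^K})\ \prod_{e_j^K>0}(1-u^{2e_j^K})}.$$

**Proposition 5.2.** *We have*
$$P_I(\xi)=u^{g\dim H}\sum_{K\subset I}r_K(u)\prod_{j=1}^\ell\nabla_\phi(\theta_{e_j^K}).\tag{5.3}$$

*Proof.* Langlands' combinatorial lemma [LR] states that
$$\sum_{K:\,J\subset K\subset I}(-1)^{\ell-|K|}\sigma_J^K\,\widehat\sigma_K=\begin{cases}1&J=I,\\0&J\neq I.\end{cases}$$
Multiply (5.2) by $(-1)^{\ell-|K|}\widehat\sigma_K(\eta)$, and sum over $K$ and over $\eta\in\widehat W_K\backslash\widehat W\xi$. Only finitely many terms contribute to each power of $u$, since $d_K(\eta)-\sum_{i\notin K}n_i^K\langle\varpi_i,\eta\rangle$ is bounded. We obtain
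$$P_I(\xi)=\sum_K(-1)^{\ell-|K|}B_K\sum_{\eta\in\widehat W_K\backslash\widehat W\xi}\widehat\sigma_K(\eta)\,u^{2d_K(\eta)}.$$

The orbits are represented by $\eta=w\xi+\sum_{i\notin K}k_i\alpha_i^\vee$, with $w\in W_K\backslash W$ and $k_i\in\mathbb Z$. Increasing $k_i$ by one increases $d_K$ by $n_i^K$. By genericity, the numbers $\langle\varpi_i,w\xi\rangle$ and $\langle\alpha,w\xi\rangle$ are not integers. So $\widehat\sigma_K(\eta)=1$ means $k_i\ge-\lfloor\langle\varpi_i,w\xi\rangle\rfloor$ for all $i\notin K$, and the inner sum equals
$$u^{2g(N-N_K)}\,\frac{\sum_wu^{2b_K(w)}}{\prod_{i\notin K}(1-u^{2n_i^K})}.$$
Now insert (5.1) and use $\dim H=2N+\ell$. ∎

### 5.3 Passing to Lefschetz numbers

For a partition $\pi$ with at most $\ell$ parts, put
$$R_\pi(u)=\sum_{K\subset I}r_K(u)\,m_\pi(\theta_{e_1^K},\dots,\theta_{e_\ell^K}).\tag{5.4}$$
Let $y^K$ be the vector with entries $y_j^K=e_j^K(e_j^K+1)$. For a symmetric polynomial $\Phi$ in $\ell$ variables, put
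$$\nu_H(\Phi)=\sum_{K\subset I}\frac{(-1)^{\ell-|K|}\,\Phi(y^K)}{\prod_{i\notin K}n_i^K\ \prod_{y_j^K\neq0}y_j^K}.\tag{5.5}$$

**Proposition 5.3.** *Each $R_\pi$ is regular at $u=1$. If $c_k$ denotes the $k$-th coefficient of $\nabla_\phi$, then*
$$\operatorname{str}\big(\phi_\#\mid H^*(\mathcal M_H(\xi))\big)=\sum_{|\pi|\le\ell}R_\pi(1)\,c_\pi .\tag{5.6}$$
*For $|\pi|=\ell$ we have $R_\pi(1)=|W|\,\nu_H(m_\pi)$.*

*Proof.* Set $u=\exp(-\varepsilon/2)$. Then $\theta_e=(e(e+1)+\frac14)\varepsilon^2+O(\varepsilon^4)$. The sum in the numerator of $r_K$ tends to $|W|/\prod_j(e_j^K+1)$, and the denominator has $2\ell$ factors. Hence
$$R_\pi=|W|\,\varepsilon^{2|\pi|-2\ell}\big(\nu_H(m_\pi^+)+O(\varepsilon)\big),\qquad m_\pi^+(y)=m_\pi\big(y_1+\tfrac14,\dots,y_\ell+\tfrac14\big).\tag{5.7}$$
So $R_\pi$ is regular at $1$ for $|\pi|\ge\ell$, and vanishes there for $|\pi|>\ell$.

By (5.3), the sum $\sum_\pi c_\pi R_\pi(u)$ is a Laurent polynomial for every $g$ and $\phi$, because $H^*(\mathcal M)$ is finite-dimensional. Take $g=\ell$, and let $\phi$ act on the $i$-th handle by a matrix of trace $2-z_i$. Then $\nabla_\phi=\prod_i(y+z_i)$ with arbitrary integers $z_i$. The coefficients $c_0,\dots,c_{\ell-1}$ are algebraically independent functions of the $z_i$. Thus the $c_\pi$ with $|\pi|<\ell$ are linearly independent, and each $R_\pi$ has vanishing polar part. Setting $u=1$ proves (5.6).

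Regularity and (5.7) give $\nu_H(m_\pi^+)=0$ for $|\pi|<\ell$. Therefore $\nu_H$ vanishes on all symmetric polynomials of degree less than $\ell$. For $|\pi|=\ell$ the difference $m_\pi^+-m_\pi$ has degree less than $\ell$, which proves the last claim. ∎

### 5.4 From mapping tori to all presentations

**Lemma 5.4.** *The operator $(\tau^n)_\#$ on $H^*(\mathcal M)$ is a polynomial in $n$ of degree at most $k\ell$. The coefficient of $n^{k\ell}$ is $p_{1!}p_2^*$.*

*Proof.* For the conjugation action, $H_T^*(H)$ is the exterior algebra over $H^*(BT)$ on the transgressions $\psi_1,\dots,\psi_\ell$ of the $\kappa_j$. For a loop $v$, the class $\psi_j(v)$ is the pullback of $\psi_j$ by the holonomy along $v$. These pullbacks are additive under multiplication of holonomies.

Each $\psi_j$ restricts to zero at $1\in H$, so it annihilates the equivariant dual class of this point. By degree, that class is a constant multiple of $\omega=\psi_1\cdots\psi_\ell$. Rescale $\kappa_1$ so that the constant is one. Then $\omega$ integrates to one over $H$. Write $\Omega(A)=\prod_{i\le k}A_i^*\omega$, and define $\Omega(C)$ in the same way.

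Let $y\in H^*(\mathcal M)$, written as a polynomial in the tautological classes. The map $(\tau^n)_\#$ substitutes $\psi_j(\mathsf b_i)+n\psi_j(\mathsf a_i)$ for $\psi_j(\mathsf b_i)$ when $i\le k$. These are $k\ell$ odd classes, so
$$(\tau^n)_\#\,y=n^{k\ell}\,\Omega(A)\,y_0+(\text{lower powers of }n),$$
where $y_0$ is the iterated derivative of the polynomial $y$ in these $k\ell$ variables.

Over $Z'$, the bundle $\mathcal E$ is pulled back along a map from $\Sigma$ to the wedge of a surface of genus $g-k$ with $k$ circles. So $f_j|_{Z'}$ is pulled back from the last $g-k$ handles, and $p_2^*f_j=p_1^*f_j$. It follows that $p_2^*y$ is obtained from $p_1^*y$ by the same substitution, with $C_i^*\psi_j$ in place of $n\psi_j(\mathsf a_i)$. Thus
$$p_2^*y=\Omega(C)\,p_1^*y_0+(\text{terms with fewer factors }C_i^*\psi_j).$$
The terms in parentheses integrate to zero over $H^k$. For every $x\in H^*(\mathcal M)$ we conclude that
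$$\int_{\mathcal C}p_1^*x\cdot p_2^*y=\int_{\mathcal C}p_1^*x\cdot\Omega(C)\cdot p_1^*y_0=\int_{\mathcal M}x\cdot\Omega(A)\cdot y_0 .$$
The last equality holds because $\Omega(A)$ is the dual class of $Z'$. Both sides equal $\pm\int_{Z'/T}xy_0$, with the same sign by our choice of orientation. ∎

*Proof of Theorem 1.1.* By Lemma 5.4, the number $\epsilon^\ell\lambda_{H,\xi}$ is the coefficient of $n^{k\ell}$ in $\operatorname{str}(\phi\tau^n)_\#$. The polynomial (5.6) is homogeneous of degree $\ell$. By Lemma 3.1, this coefficient is therefore its value at $\epsilon\nabla_Y$. Hence
$$\lambda_{H,\xi}=\sum_{|\pi|\le\ell}R_\pi(1)\,c_\pi(Y),\qquad \lambda_H^{\rm top}=|W|\sum_{|\pi|=\ell}\nu_H(m_\pi)\,c_\pi .\tag{5.8}$$
Summing over sectors gives the statement for $\Lambda$. ∎

## 6. Proving the Toda formula

We return to $G$. Let $\widetilde I=\{0,\dots,\ell\}$, and let $\mathsf A_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$ be the affine Cartan matrix. Every proper subset $K\subset\widetilde I$ is of finite type. So $\rho_K$, $y^K$ and the numbers $n_i^K\geq 2$ for $i\in\widetilde I\setminus K$ are defined as before. For $x\in\mathbb C^{\widetilde I}$, put
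$$\mathsf M_x(\zeta)=\sum_{i\in\widetilde I}x_i\,\langle\alpha_i,\zeta\rangle\,\alpha_i^\vee .$$
Then $\mathsf M=\mathsf M_a$ for $a=(a_0,\dots,a_\ell)$. This operator is self-adjoint and positive definite, and we denote its eigenvalues by $\mu_1,\dots,\mu_\ell$.

### 6.1 Exponents as eigenvalues

**Lemma 6.1.** *Let $K\subsetneq\widetilde I$. Write $2\rho_K=\sum_jx_j\alpha_j$ with $x$ supported on $K$. Then $\mathsf M_x$ has eigenvalues $y_1^K,\dots,y_\ell^K$, and*
$$\det(x_i\mathsf A_{ij})_{i,j\in K}=\prod_{y_j^K\ne0}y_j^K .$$

*Proof.* The transpose of $\mathsf M_x$ maps $\mathfrak t^*_{\mathbb C}$ into $\mathfrak h=\operatorname{span}\{\alpha_j:j\in K\}$. Its matrix on $\mathfrak h$ is $(x_i\mathsf A_{ij})_{i,j\in K}$.

View $\mathfrak h$ as a Cartan subalgebra of the semisimple Lie algebra with simple roots $\alpha_j^\vee$, $j\in K$. Let $E_j,F_j$ be Chevalley generators. Then $E=\sum E_j$, $2\rho_K$ and $F=\sum x_jF_j$ form a principal $\mathfrak{sl}_2$-triple. For $v\in\mathfrak h$,
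$$[F,[E,v]]=\sum_{j\in K}x_j\langle v,\alpha_j^\vee\rangle\,\alpha_j=\mathsf M_x^{\sf T}v .$$
By Kostant [K], the Lie algebra is a sum of irreducible $\mathfrak{sl}_2$-modules of dimension $2e+1$, one for each exponent $e$. Its zero weight space is $\mathfrak h$. On the zero weight vector of such a module, $FE$ acts by $e(e+1)$. ∎

### 6.2 The residue identity

We use the Euler–Jacobi theorem [GH, Chapter 5, §2] in the following form. Let $q_0,\dots,q_\ell$ be quadratic polynomials on $\mathbb C^{\ell+1}$ whose leading forms vanish simultaneously only at the origin. Suppose that the Jacobian determinant $\mathcal J$ is nonzero at each common zero of the $q_i$. Then every polynomial $P$ of degree at most $\ell$ satisfies
$$\sum_{q(x)=0}\frac{P(x)}{\mathcal J(x)}=0 .$$

**Proposition 6.2.** *Every homogeneous symmetric polynomial $\Phi$ of degree $\ell$ satisfies*
$$\sum_{i=0}^\ell a_i^\vee\,\nu_{G_i}(\Phi)=h^\vee\,\frac{\Phi(\mu_1,\dots,\mu_\ell)}{\mu_1\cdots\mu_\ell}.$$

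*Proof.* Let $P(x)$ be the value of $\Phi$ on the eigenvalues of $\mathsf M_x$. It is a homogeneous polynomial of degree $\ell$ in $x$. For small $\delta>0$, set
$$\mathsf A^\delta=\mathsf A+\delta\operatorname{diag}(a)^{-1},\qquad q_i(x)=x_i\big((\mathsf A^\delta x)_i-2\big).$$

The matrix $\operatorname{diag}(a)\mathsf A$ and the operator $\mathsf M^{\sf T}$ are the two composites of one pair of maps between $\mathbb C^{\widetilde I}$ and $\mathfrak t^*_{\mathbb C}$. So $\operatorname{diag}(a)\mathsf A^\delta$ has eigenvalues $\delta,\mu_1+\delta,\dots,\mu_\ell+\delta$. The proper principal minors of $\mathsf A$ are nonzero. Hence all principal minors of $\mathsf A^\delta$ are nonzero, and the leading forms of the $q_i$ have no common zero other than the origin.

For each $K\subset\widetilde I$ there is exactly one point $x^K$ with $x_i=0$ for $i\notin K$ and $(\mathsf A^\delta x)_i=2$ for $i\in K$. These are all the common zeros. The Jacobian matrix at $x^K$ is block triangular, and
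$$\mathcal J(x^K)=\prod_{i\notin K}\big((\mathsf A^\delta x^K)_i-2\big)\cdot\det\big(x_i^K\mathsf A^\delta_{ij}\big)_{i,j\in K}.$$

*Proper subsets.* As $\delta\to0$, the point $x^K$ tends to the coefficient vector of $2\rho_K$, whose entries on $K$ are positive. By Lemma 6.1, the Jacobian has a nonzero limit and
$$\frac{P(x^K)}{\mathcal J(x^K)}\longrightarrow-S_K,\qquad S_K=\frac{(-1)^{\ell-|K|}\,\Phi(y^K)}{\prod_{i\in\widetilde I\setminus K}n_i^K\ \prod_{y_j^K\ne0}y_j^K}.$$

*The whole diagram.* Since $\mathsf Aa=0$, we have $x^{\widetilde I}=2a/\delta$. Therefore
$$\frac{P(x^{\widetilde I})}{\mathcal J(x^{\widetilde I})}=\frac{(2/\delta)^\ell\,\Phi(\mu)}{(2/\delta)^{\ell+1}\,\delta\prod_j(\mu_j+\delta)}\longrightarrow\frac{\Phi(\mu)}{2\,\mu_1\cdots\mu_\ell}.$$

For small $\delta$, the points $x^K$ thus have distinct supports and nonzero Jacobians. The Euler–Jacobi theorem applies, and in the limit it gives
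$$\sum_{K\subsetneq\widetilde I}S_K=\frac{\Phi(\mu)}{2\,\mu_1\cdots\mu_\ell}.\tag{6.1}$$

By (5.5) we have $\nu_{G_i}(\Phi)=\sum_{K\not\ni i}n_i^KS_K$. Also $2-\langle2\rho_K,\alpha_i^\vee\rangle$ vanishes for $i\in K$, and $\sum a_i^\vee\alpha_i^\vee=0$. It follows that
$$\sum_{i\notin K}a_i^\vee n_i^K=\sum_{i\in\widetilde I}a_i^\vee\big(2-\langle2\rho_K,\alpha_i^\vee\rangle\big)=2h^\vee$$
for every proper $K$. Multiplying (6.1) by $2h^\vee$ proves the proposition. ∎

### 6.3 The normalization

*Proof of Theorem 1.2.* Combining (3.1), (5.8) and Proposition 6.2, we get
$$\Lambda_G^{\rm top}=\frac{|W|\,h^\vee}{\det\mathsf M}\sum_{|\pi|=\ell}c_\pi\,m_\pi(\mu)=\frac{|W|\,h^\vee}{\det\mathsf M}\;[s^\ell]\det\nabla_Y(s\mathsf M).$$
It remains to show that the prefactor is $\ell!$.

Let $f$ be the determinant of the finite Cartan matrix. Omitting the index $i$ leaves roots that span a sublattice of index $a_i$, and coroots that span a sublattice of index $a_i^\vee$. The corresponding principal minor of $\mathsf A$ is positive, so it equals $a_ia_i^\vee f$. By the Cauchy–Binet formula,
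$$\det\mathsf M=\sum_{i=0}^\ell\Big(\prod_{j\ne i}a_j\Big)a_ia_i^\vee f=h^\vee f\prod_{j=0}^\ell a_j .$$
Weyl's formula $|W|=\ell!\,f\prod_ja_j$ [Bo, Chapter VI, §2.4] now gives $|W|h^\vee=\ell!\det\mathsf M$. ∎

## References

[AB] M. F. Atiyah, R. Bott, *The Yang–Mills equations over Riemann surfaces*, Phil. Trans. Roy. Soc. London A 308 (1983).

[AvM] M. Adler, P. van Moerbeke, *The Toda lattice, Dynkin diagrams, singularities and Abelian varieties*, Invent. Math. 103 (1991).

[B] H. U. Boden, *Invariants of fibred knots from moduli*, arXiv:q-alg/9610028.

[BN] H. U. Boden, A. Nicas, *Universal formulae for SU(n) Casson invariants of knots*, Trans. Amer. Math. Soc. 352 (2000).

[Bo] N. Bourbaki, *Groupes et algèbres de Lie*, Chapitres IV–VI, Hermann, 1968.

[BT] M. Blau, G. Thompson, *On the relationship between the Rozansky–Witten and the 3-dimensional Seiberg–Witten invariants*, arXiv:hep-th/0006244.

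[D] S. K. Donaldson, *Topological field theories and formulae of Casson and Meng–Taubes*, Geom. Topol. Monogr. 2 (1999).

[F] C. Frohman, *Unitary representations of knot groups*, Topology 32 (1993).

[GH] P. Griffiths, J. Harris, *Principles of Algebraic Geometry*, Wiley, 1978.

[HS] J. Heinloth, A. Schmitt, *The cohomology rings of moduli stacks of principal bundles over curves*, Doc. Math. 15 (2010).

[HT] N. Habegger, G. Thompson, *The universal perturbative quantum 3-manifold invariant, Rozansky–Witten invariants, and the generalized Casson invariant*, arXiv:math/9911049.

[K] B. Kostant, *The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group*, Amer. J. Math. 81 (1959).

[LR] G. Laumon, M. Rapoport, *The Langlands lemma and the Betti numbers of stacks of G-bundles on a curve*, Internat. J. Math. 7 (1996).

[MM] M. Mariño, G. Moore, *3-manifold topology and the Donaldson–Witten partition function*, Nucl. Phys. B 547 (1999).

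[MW] E. Martinec, N. Warner, *Integrable systems and supersymmetric gauge theory*, Nucl. Phys. B 459 (1996).

[RW] L. Rozansky, E. Witten, *Hyper-Kähler geometry and invariants of three-manifolds*, Selecta Math. 3 (1997).

[TW] C. Teleman, C. Woodward, *Parabolic bundles, products of conjugacy classes and Gromov–Witten invariants*, Ann. Inst. Fourier 53 (2003).

[Zam] A. B. Zamolodchikov, *Integrals of motion and S-matrix of the (scaled) $T=T_c$ Ising model with magnetic field*, Int. J. Mod. Phys. A 4 (1989).
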